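# The multifractal spectrum of self-similar measures of finite type, without irreducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the multifractal spectrum of every self-similar measure of finite type is the maximum of finitely many concave functions. The sets of local, lower local and upper local dimensions, taken over the whole support, are finite unions of compact intervals, and periodic values are dense in the first set. No positivity or irreducibility is assumed. Two examples show that the hypotheses of the earlier results can fail, and that a concave spectrum does not imply the multifractal formalism.

## 1. Introduction

Let $\{S_a\}_{a\in\mathcal A}$ be a finite family of contracting similarities of $\mathbb R^d$, with ratios $r_a$, whose attractor $K$ is not a point. Let $\mu=\sum p_aS_a\mu$ be a self-similar probability measure with all $p_a>0$. The lower and upper local dimensions at $x\in K$ are the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\to0$. Write $\underline D$ and $\overline D$ for their sets of values. Let $E(\alpha)$ be the set where both equal $\alpha$, and put
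$$D=\{\alpha:E(\alpha)\ne\emptyset\},\qquad f_\mu(\alpha)=\dim_HE(\alpha),\qquad \dim\emptyset=-\infty .$$

### Previous results

Hare, Hare and Ng [HHN] studied equicontractive measures of finite type on $\mathbb R$. Under a "positive row property", they proved that the local dimensions at *truly essential* points form a compact interval in which periodic values are dense. Rutar [R1] obtained this under the weak separation condition alone. The multifractal formalism on the essential part of $K$ is due to Feng [F], Feng and Lau [FL], and Rutar [R1].

The remaining points matter, since $D$ can have any finite number of components [H]. The best general results on all of $K$ are the following, both on $\mathbb R$.

* Hare and Rutar [HR] assume the finite neighbour condition, and also that every maximal loop class of the transition graph is irreducible or simple. They prove that $D=\overline D$ is a finite union of compact intervals. They ask whether the extra hypothesis always holds, for an extension if it does not, and whether a similar result holds for $\underline D$.
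* Under irreducibility and non-degeneracy hypotheses, Rutar [R2] proves that $f_\mu$ is the maximum of finitely many concave functions. He asks (1) whether the hypotheses of his decomposition theorem follow from weak separation, (2) whether $f_\mu$ is always such a maximum, and (3) whether concavity of $f_\mu$ implies the multifractal formalism.

### New results

Normalise $\operatorname{diam}K=1$, with $\operatorname{conv}K=[0,1]$ if $d=1$. For a word $w$, define $S_w,r_w,p_w$ as usual. Let $\Lambda(\rho)$ be the set of words $\sigma$ with $r_\sigma\le\rho$ that have no proper prefix with this property. A *position* is a map $g=S_w^{-1}S_\sigma$ with $\sigma\in\Lambda(r_w)$. We call $g$

* *far* if $gK\cap K=\emptyset$;
* a *contact* if $d=1$ and $g[0,1]\cap[0,1]$ is a single point;
* a *neighbour* otherwise.

Our only hypothesis is:

**(F)** *The set $\mathcal N$ of neighbours is finite.*

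On $\mathbb R$, the finite neighbour condition is equivalent to there being finitely many maps $S_w^{-1}S_\sigma$ with $w,\sigma$ in a common $\Lambda(\rho)$ and $S_w(0,1)\cap S_\sigma(0,1)\neq\emptyset$ ([HHR, Theorem 3.4]; see also [R1, §5]). So (F) holds throughout the settings of [HHN] and [HR], including negative and incommensurable ratios. It also holds for every weakly separated system whose attractor is an interval [HHR, Theorem 4.4]. In $\mathbb R^d$ it holds, for example, for all systems $x\mapsto(x+k)/b$ with $b\ge2$ an integer and finitely many digits $k\in\mathbb Z^d$.

Call a point *periodic* if it has an eventually periodic coding.

**Theorem 1.** *Assume (F).*

(a) *There are finitely many upper semicontinuous concave functions $f_\kappa:\mathbb R\to\{-\infty\}\cup[0,d]$ such that, for every $\alpha$,*
$$\dim_HE(\alpha)=\dim_PE(\alpha)=\max_\kappa f_\kappa(\alpha).$$

(b) *$D$ is a finite union of compact intervals.*

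(c) *The local dimensions at periodic points are dense in $D$.*

**Theorem 2.** *Assume (F). Then $\underline D$ and $\overline D$ are finite unions of compact intervals. The set of pairs (lower local dimension at $x$, upper local dimension at $x$), $x\in K$, is compact.*

Intervals may be single points. The numbers of functions and intervals are bounded independently of the probabilities.

**Theorem 3.** *There are equicontractive self-similar measures of finite type on $\mathbb R$ for which, respectively:*

(a) *$(2,3)\subset\overline D\setminus D$;*

(b) *$f_\mu$ is concave but the multifractal formalism fails.*

Theorems 1 and 2 remove the extra hypotheses from the finiteness results above and settle the question about $\underline D$. By Theorem 3(a), the hypothesis of [HR] can fail, so the gain is strict. Rutar's questions (1) and (3) have negative answers, and (2) has a positive answer under (F). We do not address (2) without (F).

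Neighbour maps go back to Bandt and Graf [BG]. Matrix products and Moran constructions are used here in the spirit of [F, FL]. The main new ingredient is Lemma 6, which replaces irreducibility.

## 2. A matrix model

Vectors are nonnegative rows, $\|\cdot\|$ is the $\ell^1$ norm, and $e_i$ is a coordinate vector. Let $\pi:\mathcal A^{\mathbb N}\to K$ be the coding map, and put $t(w)=-\log r_w$.

**Descendants.** A position $g$ has ratio $r_g\in(r_{\min},1]$. Its *$w$-descendants* are the maps $S_w^{-1}gS_\sigma$ with $\sigma\in\Lambda(r_w/r_g)$, each counted with weight $p_\sigma$. Cutting words at their prefix in $\Lambda(r_w/r_g)$ shows that the $ww'$-descendants are the $w'$-descendants of the $w$-descendants, with weights multiplied. The positions are exactly the descendants of the identity, so descendants of positions are positions.

The distance $\operatorname{dist}(gK,K)$ does not decrease on passing to a descendant. A contact $g$ has a *type* $(y,z)\in\{0,1\}^2$, defined by $g(z)=y$. For such $g$,
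$$\operatorname{dist}(gS_\sigma K,S_wK)=\operatorname{dist}(y,S_wK)+r_g\operatorname{dist}(z,S_\sigma K).$$
The corresponding descendant is a contact if both terms vanish, and is far otherwise.

When $w$ is one letter, only finitely many $\sigma$ occur. By this formula and (F), the far one-letter descendants of contacts and neighbours have distances bounded away from zero. Hence there is $c\in(0,1)$ with $\operatorname{dist}(gK,K)>c$ for every far position $g$.

Let $M_g(w)$ be the total weight of the $w$-descendants of $g$ that are not far. The identity $g\mu=\sum_{\sigma\in\Lambda(r_w/r_g)}p_\sigma\, gS_\sigma\mu$ gives
$$\mu\big(B(g^{-1}x,\,cr_w/r_g)\big)\le M_g(w)\le\mu\big(B(g^{-1}x,\,2r_w/r_g)\big)\qquad(x\in S_wK).\tag{1}$$

For $g,h\in\mathcal N$, let $A^\circ_a(g,h)$ be the total weight of the $a$-descendants of $g$ equal to $h$. A word as subscript denotes the corresponding matrix product. Only neighbours have neighbours as descendants, so $\|e_gA^\circ_w\|$ is the total weight of the $w$-descendants of $g$ that are neighbours.

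**Endpoints.** Suppose $d=1$ and $z\in\{0,1\}$. Each endpoint is the image of an endpoint under some $S_a$, so $z$ has a coding $uv^\infty$. Let $w=uv^k$. If $S_w^{-1}S_\sigma$ is a contact, then $S_\sigma K$ is at distance $r_w$ from $z$. Thus (1) holds for $g=\mathrm{id}$ and $x=z$ with $\|e_{\rm id}A^\circ_w\|$ in place of $M_g(w)$. By the Jordan form, $k^{-1}\log\|e_{\rm id}A^\circ_u(A^\circ_v)^k\|$ converges. So the local dimension at $z$ exists, and we call it $\gamma_z$.

**The matrices.** The *states* are the neighbours together with, if $d=1$, the four types. Let $N$ be the number of states. Extend $A_a^\circ$ to an $N\times N$ matrix $A_a$ as follows:

* $A_a(g,(y,z))$ is the total weight of the $a$-descendants of $g\in\mathcal N$ that are contacts of type $(y,z)$;
* $A_a((y,z),(y',z))=r_a^{\gamma_z}$ if $S_a(y')=y$;
* all other new entries are zero.

**Lemma 4.** *Let $g\in\mathcal N$ and $\omega\in\mathcal A^{\mathbb N}$. Suppose $e_gA_{\omega|n}\ne0$ for all $n$, which is automatic for $g=\mathrm{id}$. Then $g^{-1}\pi\omega\in K$, and the lower and upper local dimensions of $\mu$ there are the lower and upper limits of*
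$$\log\|e_gA_{\omega|n}\|\big/\log r_{\omega|n}.$$

*Proof.* Let $h$ be a contact of type $(y,z)$ and $v$ a word. If $y\notin S_vK$, then $M_h(v)=0=\|e_{(y,z)}A_v\|$. Otherwise $\|e_{(y,z)}A_v\|=r_v^{\gamma_z}$, and (1) at $x=y$ gives $M_h(v)=r_v^{\gamma_z}e^{o(|v|)}$, uniformly in $h$.

Group the $w$-descendants of $g$ according to their first ancestor that is a contact, if there is one. This gives $M_g(w)=\|e_gA_w\|e^{o(|w|)}$. Now apply (1) with $x=\pi\omega$. Finally, $A_w(\mathrm{id},\mathrm{id})\ge p_w>0$. ∎

By the Jordan form again, the local dimension exists at every periodic point. We shall also use the following elementary bound, valid for any finite family of nonnegative matrices with a suitable $C\ge1$:
$$\text{all nonzero entries and nonzero row sums of }A_w\text{ lie in }[e^{-C|w|},e^{C|w|}].\tag{2}$$

## 3. Good words

A *class* is a pair $\kappa=(i,J)$, where $J$ is a set of states and $i\in J$. There are $M=N2^{N-1}$ classes. Let $G_\kappa(\alpha,\varepsilon)$ be the set of nonempty words $w$ such that

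* **(G1)** $A_w(j,j')=0$ whenever $j\in J$ and $j'\notin J$;
* **(G2)** $A_w(i,i)\ge r_w^{\alpha+\varepsilon}$;
* **(G3)** $\|e_jA_w\|\le r_w^{\alpha-\varepsilon}$ for all $j\in J$.

Diagonal entries are supermultiplicative. Given (G1), the largest row sum over $J$ is submultiplicative. Hence, if $w\in G_\kappa(\alpha,\varepsilon)$, $w'\in G_\kappa(\alpha',\varepsilon')$ and $\lambda=t(w)/t(ww')$, then
$$ww'\in G_\kappa\big(\lambda\alpha+(1-\lambda)\alpha',\ \lambda\varepsilon+(1-\lambda)\varepsilon'\big).\tag{3}$$

A *family* is a nonempty set $W$ of words with a common ratio $r_W<1$ such that the sets $S_wK$, $w\in W$, are pairwise disjoint. Put $s(W)=\log\#W/\log(1/r_W)$. This is the dimension of a strongly separated self-similar set, so it lies in $[0,d]$. The concatenation $WW'$ of two families is a family with $\#W\cdot\#W'$ elements. With $\sup\emptyset=-\infty$, define
$$s_\kappa(\alpha,\varepsilon)=\sup\{s(W):W\subset G_\kappa(\alpha,\varepsilon)\text{ is a family}\},\qquad f_\kappa(\alpha)=\inf_{\varepsilon>0}s_\kappa(\alpha,\varepsilon).$$

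**Lemma 5.** *Each $f_\kappa$ is upper semicontinuous and concave. The set $\{f_\kappa\ge0\}$ is empty or a compact interval.*

*Proof.* Upper semicontinuity follows from $G_\kappa(\alpha',\varepsilon)\subset G_\kappa(\alpha,\varepsilon+|\alpha-\alpha'|)$.

For concavity, take families $W\subset G_\kappa(\alpha,\varepsilon)$ and $W'\subset G_\kappa(\alpha',\varepsilon)$, and let $\lambda\in(0,1)$. Choose $m,m'$ so that $\lambda'=\log r_W^m/\log(r_W^mr_{W'}^{m'})$ is as close to $\lambda$ as we wish. By (3), the family $W^m(W')^{m'}$ lies in $G_\kappa(\lambda\alpha+(1-\lambda)\alpha',2\varepsilon)$. Its $s$-value is $\lambda's(W)+(1-\lambda')s(W')$. Concavity follows.

Finally, (2), (G2) and (G3) show that $\{f_\kappa\ge0\}$ is bounded. ∎

The next lemma finds a good word of proportional length in any stretch of nearly constant growth rate.

**Lemma 6.** *Fix $\alpha\in\mathbb R$ and $\varepsilon>0$, and put $\tilde A_w=r_w^{-\alpha}A_w$. There is $\delta\in(0,1)$ with the following property. Suppose a vector $\xi$ and a word $u$ of length $n\ge1/\delta$ satisfy*
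$$\big|\log\|\xi\tilde A_{u|m}\|\big|\le\delta n\qquad(0\le m\le n).$$
*Then $u$ has a factor (a block of consecutive letters) of length at least $\delta n$ that lies in some $G_\kappa(\alpha,\varepsilon)$.*

*Proof.* Let $C$ satisfy (2) for $\tilde A$, and put $C_1=C+2$. Choose an integer $R\ge2$ with $3C_1/(R-1)\le\varepsilon\log(1/r_{\max})$. Set
$$Q=R^M,\qquad L=Q^N,\qquad\delta=1/(4L^2N),\qquad h=\lfloor n/L\rfloor.$$
Then $h\ge n/(2L)\ge2LN$, and so $\delta n+L\log N\le h$.

For $0\le k\le L$, put $\xi_k=\xi\tilde A_{u|kh}$. Let $\tilde A[k,l]$ be the matrix of the factor of $u$ occupying places $kh+1,\dots,lh$. Call $-h^{-1}\log\xi_k(i)$ the *deficit* of state $i$ at time $k$. By hypothesis, $\|\xi_k\|\le e^h$, and at each time some state has deficit at most $1$.

If $k\geq1$ and $\xi_k(i)>0$, choose a *parent* $j$ such that
$$\xi_k(i)/N\le\xi_{k-1}(j)\,\tilde A[k-1,k](j,i)\le\xi_k(i).$$
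Taking parents repeatedly produces a *lineage* $(i_k)$. Along a lineage the deficit changes by at most $C+1$ per step. Moreover,
$$\xi_k(i_k)\,\tilde A[k,l](i_k,i_l)\ge N^{-L}\xi_l(i_l)\ge e^{-h}\xi_l(i_l)\qquad(k<l).\tag{4}$$

*Step 1. There are an integer $\ell\ge1$, an integer interval $[k_0,k_0+Q\ell]\subset[0,L]$, and a lineage whose deficit is at most $2C_1\ell$ throughout that interval.*

Suppose not. Put $\ell_m=Q^{N-m}$ for $0\le m\le N$. We construct nested integer intervals $I_m$ of length $\ell_m$, starting with $I_0=[0,L]$.

Given $I_m$, let $\Gamma_m$ be the lineage of a state with deficit at most $1$ at the right endpoint of $I_m$. Its deficit on $I_m$ is at most $1+(C+1)\ell_m\le C_1\ell_m$. If $m<N$, our supposition says that this deficit exceeds $2C_1\ell_{m+1}$ somewhere in $I_m$. It therefore exceeds $C_1\ell_{m+1}$ throughout some subinterval $I_{m+1}$ of length $\ell_{m+1}$.

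At any time in $I_N$, and for $m<m'\le N$, we now have
$$\operatorname{deficit}(\Gamma_m)>C_1\ell_{m+1}\ge C_1\ell_{m'}\ge\operatorname{deficit}(\Gamma_{m'}).$$
So $\Gamma_0,\dots,\Gamma_N$ occupy $N+1$ distinct states, which is impossible.

*Step 2. Closing up.* Take the interval and lineage $(i_k)$ from Step 1. Let $J_k$ be the support of $e_{i_{k_0}}\tilde A[k_0,k]$, which contains $i_k$. Among the $M+1$ times $k_0+R^m\ell$, $0\le m\le M$, there are two, $k<l$, with
$$(i_k,J_k)=(i_l,J_l)=:(i,J).$$
Let $w$ be the factor of $u$ between these times, and put $H=(k-k_0)h\ge\ell h$. Then $|w|\ge(R-1)H\ge\delta n$.

Every state reached from $J_k$ under $w$ lies in $J_l$, so (G1) holds. By (4),
$$\tilde A_w(i,i)\ge e^{-h}\xi_l(i)/\xi_k(i)\ge e^{-2h-2C_1\ell h}\ge e^{-3C_1H}.$$
For $j\in J$, (2) gives $\xi_k(j)\ge\xi_{k_0}(i_{k_0})e^{-CH}\ge e^{-(2C_1+C)H}$. Hence
$$\|e_j\tilde A_w\|\le\|\xi_l\|/\xi_k(j)\le e^{3C_1H}.$$
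Since $3C_1H\le3C_1|w|/(R-1)\le\varepsilon t(w)$, these two estimates give (G2) and (G3). ∎

## 4. Proof of Theorem 1

### The upper bound

Suppose $E(\alpha)\ne\emptyset$. Fix $\varepsilon>0$, take $\delta$ from Lemma 6, and call the words in $\bigcup_\kappa G_\kappa(\alpha,\varepsilon)$ *good*. Given $\eta\in(0,1)$, choose $k$ with $(1-\delta)^k\le\eta/2$.

Let $\pi\omega\in E(\alpha)$. By Lemma 4,
$$\max_{m\le n}\big|\log\|e_{\rm id}\tilde A_{\omega|m}\|\big|=o(n).$$
So for large $n$, Lemma 6 applies to every factor of $\omega|n$ of length at least $2^{-k-1}\eta n$, with $\xi$ the vector at the start of that factor.

Starting from $\omega|n$, perform $k$ rounds of the following operation. From each remaining piece of at least that length, remove a good factor of relative length at least $\delta$. At the end there are at most $2^k$ pieces. Those that were too short in some round have total length at most $\eta n/2$. The others have total length at most $(1-\delta)^kn$. Thus, for all large $n$,
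$$\omega|n=v_0w_1v_1\cdots w_mv_m,\qquad m\le2^k,\quad w_1,\dots,w_m\text{ good},\quad\sum|v_l|\le\eta n.\tag{5}$$
In particular good words exist, so $s_\varepsilon:=\max_\kappa s_\kappa(\alpha,\varepsilon)\ge0$.

We now count distinct *maps*. If $r_w=r_{w'}$ and $S_wK$ meets $S_{w'}K$, then $S_w^{-1}S_{w'}$ is a neighbour or, when $d=1$, one of at most four contacts of ratio $1$. So given $S_w$, there are at most $N$ possibilities for $S_{w'}$. Taking a maximal disjoint subfamily, we see that at most $N\rho^{-s_\varepsilon}$ distinct maps $S_w$ have $w\in G_\kappa(\alpha,\varepsilon)$ and $r_w=\rho$.

Words of length at most $n$ have at most $(n+1)^{\#\mathcal A}$ different ratios. Hence the sum of $r_S^{s_\varepsilon}$, over the maps $S$ of good words of length at most $n$, is at most $MN(n+1)^{\#\mathcal A}$.

Let $F_n$ be the set of maps of words of length $n$ that have the form (5). For $s>s_\varepsilon$, it follows that
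$$\sum_{S\in F_n}r_S^s\le r_{\max}^{(s-s_\varepsilon)n}\sum_{S\in F_n}r_S^{s_\varepsilon}\le r_{\max}^{(s-s_\varepsilon)n}\,(\#\mathcal A)^{\eta n}\,(n+1)^{O(2^k)}.$$
Given $s$, choose $\eta$ so small that this is summable in $n$. Then only $O(\rho^{-s})$ maps in $\bigcup_nF_n$ have ratio in $(r_{\min}\rho,\rho]$. So each set
$$\{\pi\omega:S_{\omega|n}\in F_n\text{ for all }n\ge n_0\}$$
has upper box dimension at most $s$. These countably many sets cover $E(\alpha)$. Letting $s\downarrow s_\varepsilon$ and then $\varepsilon\downarrow0$ gives $\dim_PE(\alpha)\le\max_\kappa f_\kappa(\alpha)$.

### The lower bound

Suppose $s:=f_\kappa(\alpha)\ge0$, where $\kappa=(i,J)$.

First let $i$ be a type $(y,z)$. Every $w\in G_\kappa(\alpha,\varepsilon)$ has $S_w(y)=y$ and $A_w(i,i)=\|e_iA_w\|=r_w^{\gamma_z}$. Thus $|\alpha-\gamma_z|\le\varepsilon$, and all families in $G_\kappa(\alpha,\varepsilon)$ are singletons. So $s=0$ and $z\in E(\alpha)$, as required.

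Now let $i\in\mathcal N$. Choose families $W_k\subset G_\kappa(\alpha,1/k)$ with $s(W_k)\ge s-1/k$. Form a sequence $V_1,V_2,\dots$ by listing $W_1$ a total of $n_1$ times, then $W_2$ a total of $n_2$ times, and so on. Put $\rho_m=r_{V_1}\cdots r_{V_m}$. Let $\theta_m$ be the minimum of $1$ and the distances $\operatorname{dist}(S_vK,S_{v'}K)$ over distinct $v,v'\in V_l$, $l\le m$. If the $n_k$ grow fast enough, then
$$\log r_{V_{m+1}}=o(|\log\rho_m|),\qquad\log\theta_m=o(|\log\rho_m|).\tag{6}$$

Let $\omega=v_1v_2\cdots$ with $v_m\in V_m$. By (3), $v_1\cdots v_m\in G_\kappa(\alpha,\varepsilon_m)$ with $\varepsilon_m\to0$. Hence $\|e_iA_{v_1\cdots v_m}\|=\rho_m^{\alpha+o(1)}$. For a prefix $w$ ending inside $v_{m+1}$, (2) gives
$$e^{-C|v_{m+1}|}\|e_iA_{v_1\cdots v_{m+1}}\|\le\|e_iA_w\|\le e^{C|v_{m+1}|}\|e_iA_{v_1\cdots v_m}\|.$$
By (6) and Lemma 4, $i^{-1}\pi\omega\in E(\alpha)$.

Choose the $v_m$ independently and uniformly, and let $\nu$ be the law of $\pi\omega$. Distinct sets $S_{v_1\cdots v_m}K$ are at least $\rho_m\theta_m$ apart. So every ball of radius $\rho_m\theta_m/3$ has $\nu$-measure at most $1/\#(V_1\cdots V_m)\le\rho_m^{s-o(1)}$. By (6) and the mass distribution principle, $\dim_HE(\alpha)\ge s$. This proves (a).

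### Parts (b) and (c)

By (a), $D=\bigcup_\kappa\{f_\kappa\ge0\}$. Lemma 5 gives (b), with at most $M$ intervals.

For (c), let $\alpha\in D$ and $\varepsilon>0$, and take a word $w$ in some $G_{(i,J)}(\alpha,\varepsilon)$. If $i$ is a type $(y,z)$, the periodic point $z$ has local dimension within $\varepsilon$ of $\alpha$.

If $i\in\mathcal N$, then $A_w(i,i)>0$ gives $S_w^{-1}\,i\,S_\sigma=i$ for some nonempty $\sigma$. Thus $i^{-1}\pi(w^\infty)=\pi(\sigma^\infty)$ is periodic. All powers of $w$ lie in $G_{(i,J)}(\alpha,\varepsilon)$, so by Lemma 4 the local dimension at this point is within $\varepsilon$ of $\alpha$. ∎

## 5. Proof of Theorem 2

For a nonempty word $w$, put $\chi(w)=\log\|e_{\rm id}A_w\|/\log r_w$. This is bounded, by (2). Let $\underline\chi(\omega)$ and $\overline\chi(\omega)$ be its lower and upper limits along the prefixes of $\omega$. By Lemma 4, these are the lower and upper local dimensions at $\pi\omega$.

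### Compactness

Suppose $(a_k,b_k)=(\underline\chi(\omega_k),\overline\chi(\omega_k))$ converges to $(a,b)$. Let $\omega_k[T]$ be the shortest prefix of $\omega_k$ with $t\ge T$, and put $\xi_k(T)=e_{\rm id}A_{\omega_k[T]}$.

For integers $T\ge1$, the vectors $T^{-1}\log\xi_k(T)$ lie in a fixed compact space $([-C_2,C_2]\cup\{-\infty\})^N$, where $-\infty$ is an isolated point. A diagonal argument gives one infinite set $\mathcal T\subset\mathbb N$ along which they converge for every $k$. Passing to a subsequence in $k$, we may assume that the limits have the same infinite coordinates, and that the $k$th and $(k+1)$th limits differ by less than $1/k$ in the other coordinates.

Put $T_0=0$. Choose $T_k\in\mathcal T$ with $T_k\ge2T_{k-1}$ so large that:

* $\xi_k(T_k)$ and $\xi_{k+1}(T_k)$ agree entrywise up to a factor $e^{T_k/k}$;
* $a_{k+1}-1/k\le\chi\le b_{k+1}+1/k$ on all prefixes of $\omega_{k+1}$ with $t\ge T_k$;
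* on the prefixes of $\omega_k$ with $T_{k-1}\le t\le T_k$, the function $\chi$ comes within $1/k$ of each of $a_k$ and $b_k$.

Write $\omega_k[T_k]=\omega_k[T_{k-1}]u_k$, and let $\omega=u_1u_2\cdots$. Entrywise comparisons survive multiplication by nonnegative matrices. So, by induction, $e_{\rm id}A_{u_1\cdots u_k}$ and $\xi_{k+1}(T_k)$ agree up to a factor $\exp\sum_{l\le k}T_l/l=e^{o(T_k)}$. Also $t(u_1\cdots u_k)=T_k+O(k)$. Therefore
$$\chi(u_1\cdots u_kv)-\chi(\omega_{k+1}[T_k]v)\to0$$
uniformly over prefixes $v$ of $u_{k+1}$. Hence $(\underline\chi(\omega),\overline\chi(\omega))=(a,b)$. So the set of pairs is compact, and so are its projections $\underline D$ and $\overline D$.

### Finitely many components

The *pattern* of a nonempty word $u$ is the set of index pairs at which $A_u$ is positive. There are at most $Z=2^{N^2}$ patterns, and the pattern of a concatenation is determined by those of its factors.

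If $u,u'$ have the same pattern, then $A_u\le e^{C(|u|+|u'|)}A_{u'}$ entrywise, by (2). Since $\chi$ is bounded and $t(w)\asymp|w|$, this gives
$$|\chi(puv)-\chi(pu'v)|\le C_3(|u|+|u'|)/|puv|\tag{7}$$
for all words $p,v$. Likewise, $\|\xi A_u\|\le e^{C|u|}\|\xi\|$ gives, for every $u$ and nonempty $p$,
$$\chi(pu)\ge\chi(p)-C_3|u|/|p|.\tag{8}$$

A *move* replaces a factor by another word with the same pattern, both of length between $1$ and $Z+1$. A word longer than $Z$ has two prefixes of length at most $Z+1$ with the same pattern, so a move shortens it. Hence any two words with the same pattern are connected by a chain of moves.

For a nonempty word $p$ and an infinite word $\zeta$, put
$$\Phi(w)=\sup\{\chi(v):v\text{ is a prefix of }pw\zeta,\ |v|\ge|p|\}.$$
*A move on $w$ changes $\Phi(w)$ by at most $C_4/|p|$*, where $C_4$ is independent of $p,w,\zeta$. Indeed, prefixes ending before the replaced factor are unchanged, and (7) handles those containing it. By (8), the value of $\chi$ at a prefix ending inside the factor is at least its value at the start of the factor and at most its value at the end, up to $O(1/|p|)$. The same statement holds with $\inf$ in place of $\sup$.

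We use the Ramsey factorisation familiar from Büchi's theory of automata. By the infinite Ramsey theorem, every $\omega$ can be written as $u_0u_1u_2\cdots$ so that all words $u_0\cdots u_l$ have one pattern $P$, and all words $u_k\cdots u_l$ with $1\le k\le l$ have one pattern $P'$. There are at most $Z^2$ pairs $(P,P')$.

Suppose $\omega=u_0u_1\cdots$ and $\omega'=u_0'u_1'\cdots$ have the same pair, and $\overline\chi(\omega)<\gamma<\overline\chi(\omega')$. We show that $\gamma\in\overline D$.

Call $pu_ku_{k+1}\cdots$ a *modification* of $\omega$ if $k\ge1$ and $p$ has pattern $P$. By (7), it has the same $\overline\chi$ as $\omega$. Given a modification, we can absorb further blocks into $p$, so that $p$ is as long as we wish and $\Phi(u_k)<\gamma$, where $\zeta=u_{k+1}u_{k+2}\cdots$.

By (7), $\overline\chi(pu_1'u_2'\cdots)=\overline\chi(\omega')$. So $\Phi(u_1'\cdots u_l')>\gamma$ for some $l$. Along a chain of moves from $u_k$ to $u_1'\cdots u_l'$, we therefore find a word $w$ of pattern $P'$ with
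$$\gamma<\Phi(w)\le\gamma+C_4/|p|.$$
Then $pw\zeta$ is again a modification of $\omega$. Repeat the construction, choosing the next $p$ to extend both $pw$ and some prefix $v$ of $pw\zeta$ with $|v|\ge|p|$ and $\chi(v)>\gamma$. The successive words $p$ converge to an infinite word with $\overline\chi=\gamma$.

So $\overline D$ is a union of at most $Z^2$ intervals, which may be taken closed because $\overline D$ is compact. For $\underline D$, use $\inf$, reverse the inequalities, and modify the word with the larger value of $\underline\chi$. ∎

## 6. Proof of Theorem 3

As in [HHN, §6] and [H], we delete some maps from a system with consecutive integer translations.

Let $b=10^4$ and $\varepsilon=b^{-3}$. Give the maps $S_k(x)=(x+k)/b$, $0\le k\le5(b-1)$, weights $p_k\ge0$. Maps of weight zero are omitted, and $p_k=0$ for all other $k$. The system is of finite type, and we keep the scale $K\subset[0,5]$.

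For $0\le a<b$, define $T_a(i,j)=p_{bi+a-j}$, $0\le i,j\le4$. Self-similarity gives
$$\mu\big(i+(a+Y)/b\big)=\sum_jT_a(i,j)\,\mu(j+Y)\qquad(Y\subset[0,1]\text{ Borel}).\tag{9}$$
In both examples $\mu[j,j+1]\ge p_{bj+30}>0$. So the measure of the *cell* $i+\sum_{l\le n}a_lb^{-l}+[0,b^{-n}]$ is comparable to the norm of its vector $e_iT_{a_1}\cdots T_{a_n}$. Every $x\in K$ has an expansion $(i;a_1,a_2,\dots)$ whose cells all have positive measure, and we use only such expansions. If the digits avoid $0$ and $b-1$, the $n$th cell contains $B(x,b^{-n-1})$, so the cells determine the local dimensions.

Row $i$ of $T_a$ consists of the weights in the window $\{bi+a-4,\dots,bi+a\}$. We *prescribe* some rows with $i\in\{1,2,3\}$ and $a\in\{10,20\}$. Unless stated otherwise, all remaining weights equal a number $\eta$, determined by $\sum p_k=1$. In both examples $1/(5b)\le\eta<1/b$. Put $\beta=\log_b(1/\eta)\in(1,2)$.

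The prescribed windows are more than $4$ apart. Hence
$$T_a(0,0)=T_a(4,4)=\eta,\ \text{ and every unprescribed row has }\eta\text{ in column }0\text{ or }4.\tag{10}$$

### Example (a)

Prescribe rows $1,2,3$ of $T_{10}$ and of $T_{20}$ to be, respectively,
$$\begin{pmatrix}0&\varepsilon&0&0&0\\0&0&\eta&0&0\\0&0&0&\eta&0\end{pmatrix},\qquad\begin{pmatrix}0&\varepsilon&\varepsilon&0&0\\0&0&0&\eta&0\\0&0&0&0&0\end{pmatrix}.$$
By (10), the upper local dimension is at most $\beta$ unless $i\in\{1,2,3\}$ and all digits are $10$ or $20$. In that case, if $20$ occurs finitely often, the local dimension is $\beta$ or $3$.

Suppose instead that $20$ occurs at the places $n_1<n_2<\cdots$. Then $i=1$, since otherwise the vector vanishes. For $n_k\le n<n_{k+1}$ and $k\ge2$, the $n$th cell has measure comparable to $\varepsilon^{n_{k-1}}\eta^{n-n_{k-1}}$.

Put $\theta=\limsup n_{k-1}/n_k$, which can be any number in $[0,1]$. The upper local dimension is $\beta+(3-\beta)\theta$. The lower one is
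$$\beta+(3-\beta)\liminf n_{k-1}/n_{k+1}\le\beta+(3-\beta)\theta^2.$$
They can agree only if $\theta\in\{0,1\}$. Thus $(\beta,3)\subset\overline D\setminus D$. ∎

### Example (b)

Prescribe just three rows. Rows $1$ and $2$ of $T_{10}$ are $(0,\varepsilon,\eta,0,0)$ and $(0,0,\eta,0,0)$, and row $2$ of $T_{20}$ is zero. In addition, put $p_{bi+k}=\eta/5$ for $0\le i\le4$ and $96\le k\le1099$.

Call the $29$ digits with $a\le24$ or $a\ge b-4$ *exceptional*. For these, (10) still holds. For every other digit, all entries of $T_a$ are at least $\eta/5$.

Along any expansion, either the vector acquires a positive entry in column $0$ or $4$, or $i\in\{1,2\}$ and all digits are $10$. In the second case the norm at level $n$ is at least $\eta^n$. Also, all row sums are at most $5\eta$. With $\beta'=\log_b(1/(5\eta))$, we conclude:

* all local dimensions lie in $[\beta',\log_b(5/\eta)]\subset[\beta',2)$;
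* they lie in $[\beta',\beta]$ at points whose digits are eventually exceptional.

*The spectrum is concave.* Let $\varphi$ be the Hausdorff spectrum of $\nu=\sum_j\mu(j+\cdot)$ on $(0,1)$. Call a cell *full* if its vector is strictly positive. By (9), $\mu$ is comparable on a full cell to a rescaled copy of $\nu$. So its spectrum on the interior of that cell is $\varphi$. Appending a non-exceptional digit to a cell of positive measure gives a full cell. Thus every open set meeting $K$ contains one.

Let $X$ be the set of points of $K$ interior to no full cell. Such a point is a $b$-adic rational or has only exceptional digits. So $\dim_HX\le\log_b29$, and the local dimensions on $X$ lie in $[\beta',\beta]$.

On the other hand, $\varphi\ge\log_b1000$ on $[\beta',\beta]$. To see this, fix a set of places of density $\lambda\in[0,1]$. At those places choose digits from $[100,1099]$, for which all entries of $T_a$ are $\eta/5$. Elsewhere choose digits from $[2000,2999]$, for which all entries are $\eta$. The resulting points have local dimension $\lambda\beta+(1-\lambda)\beta'$ and form a set of dimension $\log_b1000$.

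It follows that $\dim_H(E(\alpha)\cap U)=\varphi(\alpha)=f_\mu(\alpha)$ for every $\alpha$ and every open $U$ meeting $K$. Feng and Lau [FL, Theorem 1.2] prove that, under the weak separation condition, there is an open ball $U_0$ of positive measure on which the complete multifractal formalism holds. In particular $\alpha\mapsto\dim_H(E(\alpha)\cap U_0)$ is concave. Our system is weakly separated, so $f_\mu$ is concave.

*The formalism fails.* The multifractal formalism asserts that $f_\mu(\alpha)=\tau^*(\alpha):=\inf_q(\alpha q-\tau(q))$, where
$$\tau(q)=\liminf_{r\to0}\frac{\log\sup\sum_l\mu(B(x_l,r))^q}{\log r}$$
and the supremum is over families of disjoint balls centred in $K$.

The cell $(1;10,\dots,10,20)$, with $n$ tens, has vector $\eta\varepsilon^n(1,1,1,1,1)$, and hence measure $\eta b^{-3n}$. It contains a ball of radius $b^{-n-2}$ centred at a point of $K$ whose next digit is $2000$. Thus $\tau(q)\le3q$ for $q\le0$. Balls centred at $0$ give $\tau(q)\le\beta q\le2q$ for $q\ge0$.

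Therefore $\tau^*(\alpha)\ge0$ for all $\alpha\in[2,3]$, whereas $E(\alpha)=\emptyset$ for these $\alpha$. ∎
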